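\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Sa}[Le]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Bsp}[Le]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Equality Of Skew Characters Of Primitive Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a connected skew diagram primitive if the diagonals on which the longest components of its core differ from those of the rotated diagram have greatest common divisor $1$. For a primitive diagram $D$ we determine all skew diagrams with the same skew character. The diagram $D$ is a composition of a ribbon with a frame, and the others are obtained by exchanging the ribbon for one with the same character and by rotation. In particular their number is a power of $2$.
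\end{abstract}
\maketitle

\section{Introduction}
Two skew diagrams $D$ and $D'$ have the same skew character if they differ by a translation or a rotation. To find all other solutions of $[D]=[D']$ is an open problem (see \cite{CP,JL} for recent accounts). By \cite[Theorem 4.2]{Gut} it is also the problem of deciding when two products of two Schubert classes of a Grassmannian agree.

Nontrivial solutions were constructed in \cite{BTW,RSW,MW} by composing diagrams and rotating some of the factors; see also \cite{OH,Y}. McNamara and van Willigenburg conjecture that all solutions arise in this way \cite[Conjecture 5.7]{MW}. Reiner, Shaw and van Willigenburg \cite{RSW} conjecture that the number of diagrams with a given character is a power of $2$.

Complete lists of solutions are known for ribbons \cite{BTW}, for multiplicity free characters \cite{GutEq}, and for diagrams with exactly one maximal $2\times m$ or $m\times2$ block \cite{JL}. Each of these families has a very restricted shape.

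Here we obtain a complete list for diagrams which may be arbitrarily thick and may have any number of thick parts, equal or different. The \emph{core} of a connected diagram $D$ consists of the boxes $(i,j)\in D$ with $(i+1,j+1)\in D$. We compare the longest components of the cores of $D$ and of its rotation $D^\circ$, and we assume only that the diagonals where they differ have greatest common divisor $1$ (Definition~\ref{def:prim}). Theorem~\ref{main} shows that every equality $[D]=[D']$ then comes from a composition, as predicted in \cite{MW}, and that the number of such $D'$ is a power of $2$. We do not settle the two conjectures in general: diagrams whose longest components are placed symmetrically, or differ only on the multiples of some $d\geq2$, are not covered.

The proof uses no Littlewood--Richardson fillings. The zero set of a skew Schur function is parametrized by quotients of two polynomials with prescribed supports, so an equality gives two parametrizations of one variety. We shrink the supports repeatedly, much as Dyson's transform does in additive number theory, while keeping the two images equal. When this process stops, the supports turn out to be periodic.

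\section{Notation and known results}
We write $[D]$ for the skew character of $D$ and $s_D$ for its Jacobi--Trudi determinant. We keep $h_0$ as a variable, so the skew Schur function is $s_D|_{h_0=1}$. Diagrams are taken up to translation. We need three known theorems.

\begin{Sa}[{\cite[Section 6]{RSW}, \cite{BRW}}]\label{irr}
The skew Schur function of $D$ is irreducible in $\Z[h_1,h_2,\ldots]$ if and only if $D$ is connected.
\end{Sa}

\begin{Sa}[{\cite[Theorem 4.1]{BTW}}]\label{ribbon}
Two ribbons have the same character if and only if they are compositions $\alpha_1\circ\cdots\circ\alpha_r$ and $\alpha_1'\circ\cdots\circ\alpha_r'$ of ribbons with $\alpha_i'\in\{\alpha_i,\alpha_i^\circ\}$. The number of ribbons with the character of a given ribbon is a power of $2$.
\end{Sa}

\begin{Sa}[\cite{FW}]\label{FW}
A sequence with at least $a+b$ terms which has the periods $a$ and $b$ has the period $\gcd(a,b)$.
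\end{Sa}

We describe diagrams by their two boundary paths. Fix $n$. A \emph{coordinate} is a pair $(i,\epsilon)$ with \emph{position} $0\le i\le n$ and $\epsilon\in\{1,2\}$. Its \emph{dual} is $(n-i,3-\epsilon)$. For a set $A$ of coordinates we use the following notation.
\begin{itemize}
\item $A^\perp$ is the set of coordinates whose dual is not in $A$.
\item $A+x$ is $A$ shifted by $x$ positions, where positions beyond $n$ are dropped.
\item $A[a,b]$ is the part of $A$ with positions in $[a,b]$. Its \emph{surplus} is $|A[a,b]|-(b-a+1)$.
\item The \emph{height} $\hgt_A(i)$ is the surplus of $A[0,i]$.
\end{itemize}

Let $D=\lambda/\mu$ be connected with $l$ rows and $\mu_l=0$. Number its $n=\lambda_1+l-1$ diagonals $0,\ldots,n-1$ from the lower left. The \emph{code} of $D$ is
\[W=\{(\mu_i+l-i,1):1\le i\le l\}\cup\{(j,2):j\neq\lambda_i+l-i\text{ for all }i\}.\]
Diagonal $i$ has $\hgt_W(i)$ boxes. So the codes are the sets with positive height on $[0,n-1]$ and height $0$ at $n$. The code of $D^\circ$ is $W^\perp$.

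A \emph{subcode} is a subset $A$ of a code which contains both coordinates of position $0$. A \emph{gap} of $A$ is a position $e\ge1$ where the height is smaller than at all earlier positions. Gaps carry no coordinates, and $n$ is always a gap. The remaining positions in $[1,n]$ split uniquely into \emph{pieces}, by which we mean intervals $[a,b]$ of surplus $0$ whose proper initial segments have positive surplus. The \emph{span} of $[a,b]$ is $b-a$.

\begin{Le}\label{count}
Let $A'\subseteq A$ be subcodes. Every gap of $A$ is a gap of $A'$, and every piece of $A'$ lies in a piece of $A$. A piece of $A$ contains as many gaps of $A'$ as it contains coordinates of $A\setminus A'$.
\end{Le}
\begin{proof}
At a gap of $A$ and at the end of a piece of $A$, the height of $A$ equals its minimum so far. The same holds for $A'$, because $\hgt_A-\hgt_{A'}$ is weakly increasing. All three claims follow.
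\end{proof}

If $B$ is a subcode, the \emph{pieces} of $B^\perp$ are the mirror images of the pieces of $B$. The \emph{openings} of $B^\perp$ are the numbers $n-e$ for the gaps $e$ of $B$. So $x$ is an opening exactly when $B^\perp[x,i]$ has positive surplus for all $x\le i<n$.

The pieces $[a,b]$ of $W$ with $a<b$ correspond to the components of the core. Such a component has the code $W[a,b]$, shifted to start at $0$, and lies on the diagonals $a,\ldots,b-1$. We let $L$ be the largest span and call the components with $L$ diagonals the \emph{longest} ones. The ribbons are the diagrams with $L=0$.

\begin{Def}\label{def:prim}
Let $D$ be connected and not a ribbon. A number $a$ is an \emph{asymmetry} of $D$ if exactly one of $D$ and $D^\circ$ has a longest component beginning on diagonal $a$, or if both have one and the two components have different skew characters. We call $D$ \emph{primitive} if its asymmetries have greatest common divisor $1$.
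\end{Def}

\begin{Def}\label{def:frame}
Let $n=Nd+\delta$ with $N\ge1$ and $0\le\delta<d$. Let $P$ be a set of coordinates with period $d$ such that $|P[0,d-1]|=d-1$ and $|P[0,\delta]|=\delta$. Let $\kappa_1,\kappa_2\notin P$ be two coordinates with positions in $[0,\delta]$. For a ribbon $\alpha$ with $N$ boxes and code $z$ put
\[\varphi(\alpha)=P\cup\{\kappa_\epsilon+id:(i,\epsilon)\in z\}.\]
We call $\varphi$ a \emph{frame} if $\varphi(\alpha)$ is a code. We then also write $\varphi(\alpha)$ for the diagram.
\end{Def}

The last condition does not depend on $\alpha$. Indeed the first block $[0,d-1]$ and the last block $[Nd,n]$ do not depend on $\alpha$. Every other block of length $d$ is the first one with one coordinate removed, and is entered at height $1$.

The diagram $\varphi(\alpha)$ is made from $N$ copies of one diagram $E$ which overlap in $\delta$ diagonals. This is our coordinate form of the compositions of a ribbon with $E$ in \cite{RSW,MW}. We work only with Definition~\ref{def:frame}.

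\section{Equality of skew characters}
\subsection{Notation and preliminaries}
Let $R=\C[t]/(t^{n+1})$. We write $\res$ for the coefficient of $t^n$ and $\ord$ for the order in $t$. The \emph{orders} of a subspace are the orders of its nonzero elements. Identify $(i,1)$ with $(t^i,0)\in R^2$ and $(i,2)$ with $(0,t^i)$, and let $V_A$ be the span of $A$. Then $V_{A^\perp}$ is the orthogonal space of $V_A$ for the form $\langle u,v\rangle=\res(u_1v_2-u_2v_1)$.

For $H=\sum h_it^i\in R^\times$ put $\rho(u)=u_2-Hu_1$. A piece $[a,b]$ of a subcode $A$ gives a square block of $\rho$, from $V_{A[a,b]}$ to the span of $t^a,\ldots,t^b$. Up to sign its determinant is $1$, $h_0$, or $s_Y$ for the diagram $Y$ of the piece. It is a nonzero polynomial in $h_0,\ldots,h_{b-a}$. We call $H$ \emph{regular} for $A$ if all these blocks are invertible.

For regular $H$, an element $u\in V_{A[1,n]}$ and its image $\rho(u)$ have their orders in the same piece. So $\rho$ is injective on $V_{A[1,n]}$, and the orders of the image are the non-gaps in $[1,n]$. If all spans are at most $L$, then
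\begin{equation}\label{loss}
\ord\rho(u)-L\le\ord u\le\ord\rho(u).
\end{equation}

Let $Z(A)$ be the closure in $R^\times$ of the set of quotients $g/f$, where $(f,g)\in V_A$ and $f,g$ are units. It is irreducible.

\begin{Le}\label{hyper}
Let $D$ be connected with code $W$. Then $Z(W)$ is the hypersurface $s_D=0$, and it determines $[D]$. If $[D']=[D]$, then $D'$ is connected and has the same $n$ and $L$.
\end{Le}
\begin{proof}
The determinant of $\rho:V_W\to R$ is $\pm s_D$, so $s_D$ vanishes on $Z(W)$. For general $h_0,\ldots,h_{n-1}$ we can solve $g\equiv Hf\pmod{t^n}$ in $V_W$ with $f_0=1$. So $Z(W)$ is a hypersurface.

The polynomial $s_D$ is linear in its last variable $h_n$. By Theorem~\ref{irr} it is therefore irreducible over $\C$, up to a power of $h_0$. So $Z(W)$ determines the skew Schur function up to a scalar, and the scalar is fixed because the lexicographically largest constituent has multiplicity $1$. Finally, the coefficient of $h_n$ is the product of the determinants of the pieces, up to sign, and this determines $L$.
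\end{proof}

The ``if'' part of the next lemma corresponds to the sufficient conditions of \cite{MW,OH}.

\begin{Le}\label{comp}
For a frame $\varphi$ and ribbons $\alpha,\alpha'$ with $N$ boxes, $[\varphi(\alpha)]=[\varphi(\alpha')]$ if and only if $[\alpha]=[\alpha']$.
\end{Le}
\begin{proof}
Let $z,z'$ be the codes of $\alpha,\alpha'$. Put $S=\{\kappa_1,\kappa_2\}+d\Z$ and $R_0=\C[t^d]\subseteq R$. The space $V=V_{P\cup S}$ is an $R_0$-module of dimension $n+N+2$. Reading off the coordinates in $S$ gives an $R_0$-linear surjection $\sigma:V\to R_0^2$, and $V_{\varphi(\alpha)}=\sigma^{-1}(V_z)$.

Take a general $w=(f,g)\in V_{\varphi(\alpha)}$ and put $H=g/f$. The set $P\cup S$ has both coordinates at each multiple of $d$. The other positions split into pieces of span less than $n$. So $\rho$ maps $V$ onto $R$. Its kernel has dimension $N+1$ and hence equals $R_0w$.

Thus $H$ is a quotient of units from $V_{\varphi(\alpha')}$ exactly when $c\,\sigma(w)\in V_{z'}$ for a unit $c\in R_0$. This holds for general $w$ exactly when $Z(z)=Z(z')$. Now apply Lemma~\ref{hyper}.
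\end{proof}

From now on $[D]=[D']$, the codes are $W$ and $W'$, and $L\ge1$.

\begin{Def}
A \emph{matched pair} consists of subcodes $A\subseteq W$ and $B\subseteq W'^\perp$ which have no gap $\le L$ and satisfy $Z(A)=Z(B)$.
\end{Def}

By Lemma~\ref{hyper} the pair $(W,W'^\perp)$ is matched. Let $(A,B)$ be any matched pair and $Z=Z(A)$. Since there is no gap $\le L$, the functions $h_0,\ldots,h_L$ are algebraically independent on $Z$. So a general $H\in Z$ is regular for all subcodes of $W,W',W^\perp$ and $W'^\perp$.

For each regular $H\in Z$ there are unique elements
\[w=(f,g)\in V_A,\qquad v=(\tilde f,\tilde g)\in V_B\]
of $\ker\rho$ with $f_0=\tilde f_0=1$. Indeed the equations at the non-gaps determine them as regular functions of $H$, and the equations at the gaps hold by continuity. In particular $Z$ is smooth at $H$. We write its tangent space as $HK$, where
\[K=\rho(V_A)/g=\rho(V_B)/\tilde g.\]
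The orders of $K$ are the non-gaps in $[0,n]$. So $A$ and $B$ have the same gaps. For $y\in K$ let $d_y$ be the derivative in the direction $Hy$. Then $\rho(d_yw)=gy$ and $\rho(d_yv)=\tilde gy$.

Put $\omega=g\tilde f=f\tilde g$ and $(y,y')=\res(\omega yy')$, and let $Q$ be the orthogonal space of $K$ for this form. The orders of $Q$ are the openings of $B^\perp$. For $\theta\in R$ the two descriptions of $K$ give
\begin{equation}\label{conormal}
\theta w\in V_{B^\perp}\iff\theta\in Q\iff\theta v\in V_{A^\perp}.
\end{equation}

Put $r=\tilde f/f$ and $\gamma y=d_y\log r$. Let $\varepsilon_W(j)=\partial\log s_Y/\partial h_L$ if a piece of $W$ with span $L$ and diagram $Y$ ends at $j$, and let $\varepsilon_W(j)=0$ otherwise. In the first case this is the corner entry of the inverse Jacobi--Trudi matrix of $Y$. So for $y=t^j+\cdots\in K$ we have
\[\gamma y=\gamma_jt^{j-L}+\text{higher terms},\qquad \gamma_j=h_0\bigl(\varepsilon_W(j)-\varepsilon_{W'^\perp}(j)\bigr).\]
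For the pair $(W,W^\perp)$, which belongs to $D'=D$, we write $\tau$ and $\tau_j$ instead of $\gamma$ and $\gamma_j$. By Theorem~\ref{irr} the function $\partial\log s_Y/\partial h_L$ and the character $[Y]$ determine each other. Hence
\begin{equation}\label{asym}
\tau_{a+L}\ne0\iff a\text{ is an asymmetry of }D.
\end{equation}

We say that a sequence $(X_i)_{i\in\Z}$ has \emph{type} $(N,p)$ if $X_i=0$ unless $p<i<N$, and $X_i=-X_{N+p-i}$. For example $(\tau_j)$ has type $(n,L)$.

Now fix a gap $n'$ and put $x=n-n'$. Choose $\theta=t^x+\cdots\in Q$ depending rationally on $H$. At a general $H\in Z$ define
\[\beta(y,y')=(y,d_{y'}\theta)\qquad(y,y'\in K).\]
This vanishes for $\ord y\ge n'$, because $\ord d_{y'}\theta>x$.

\begin{Le}\label{ident}
For all $y\in K$ we have
\[y\,\gamma y\in K,\qquad\beta(y,y)=0,\qquad\beta(y\,\gamma y,y)=0.\]
Moreover $\beta(y,y')=0$ if $\ord y+\ord y'>n'+L$.
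\end{Le}
\begin{proof}
Take two general points $H_1,H_2\in Z$. By \eqref{conormal} we have $\langle\theta_1w_1,v_2\rangle=0$ and $\langle\theta_2v_2,w_1\rangle=0$, and the same with the indices exchanged. This says that
\[\res\bigl(f_1f_2(H_1-H_2)\theta_ir_k\bigr)=0\qquad\text{for all }i,k\in\{1,2\}.\]
So we may replace $\theta_ir_k$ by $\theta_1(r_1-r_2)$, by $(\theta_1-\theta_2)r_1$, or by $(\theta_1-\theta_2)(r_1-r_2)$. Let $H_2$ tend to $H_1$ in the direction $H_1y$. The lowest terms give
\[(\theta,y\,\gamma y)=0,\qquad(y,d_y\theta)=0,\qquad(y\,\gamma y,d_y\theta)=0.\]
The elements $\theta$ for the various gaps span $Q$, so the first three claims follow.

Differentiating \eqref{conormal} gives
\begin{equation}\label{diff}
u:=\theta\,d_yw+(d_y\theta)w\in V_{B^\perp},
\end{equation}
and $\rho(u)=g\theta y$. By \eqref{loss} there is $u'\in V_{W'}\subseteq V_{B^\perp}$ with $\rho(u')\equiv\rho(u)\pmod{t^n}$ and $\ord u'\ge x+\ord y-L$. Since $\res(\tilde f\rho(u-u'))=\langle v,u-u'\rangle=0$, we even have $\rho(u')=\rho(u)$. So $u-u'=\theta'w$ with $\theta'\in Q$. Then $(d_y\theta-\theta')w=u'-\theta\,d_yw$ has order at least $x+\ord y-L$. This gives the last claim.
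\end{proof}

Polarize $(\theta,y\,\gamma y)=0$ and take lowest terms. We obtain
\begin{equation}\label{refl}
\gamma_a+\gamma_b=0\qquad\text{if $a,b\in[0,n]$ are non-gaps and $a+b-L$ is a gap.}
\end{equation}
For the pair $(W,W'^\perp)$ this shows that $(\gamma_j)$ has type $(n,L)$.

A \emph{summand} is a subspace $K'$ with $K=K'\oplus K''$, where $\beta(K',K'')=0$ and $K',K''$ have no order in common. The projection onto $K'$ never lowers the order, and it raises any order which belongs to $K''$. The \emph{depth} $\ell$ of $K'$ is the maximum of $\ord y+\ord y'-n'$ over all $y,y'\in K'$ with $\beta(y,y')\neq0$, or $-\infty$ if there are none. We have $\ell\le L$.

Let $I$ be the set of orders of $K'$, and choose a basis $y_i=t^i+\cdots$ for $i\in I$. If $\ell\ge0$, put $\beta_i=\beta(y_{n'+\ell-i},y_i)$ when both indices are in $I$, and $\beta_i=0$ otherwise. This \emph{leading sequence} is nonzero and has type $(n',\ell)$.

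Finally put
\begin{equation}\label{transform}
A'=\{\kappa\in A:t^x\kappa\perp V_B\},\qquad B'=\{\kappa\in B:t^x\kappa\perp V_A\}.
\end{equation}

\begin{Le}\label{summand}
Let $K'$ be a summand with orders $I$ and depth $\ell$.
\begin{enumerate}
\item If $\ell\ge0$, then for $a,b,c\in I$ with $a+b+c=n'+\ell+L$ we have
\begin{equation}\label{cubic}
\beta_a(\gamma_b+\gamma_c)+\beta_b(\gamma_a+\gamma_c)+\beta_c(\gamma_a+\gamma_b)=0.
\end{equation}
\item If $\ell\ge0$, there is a summand of smaller depth whose orders are the $i\in I$ with $\beta_i=0$.
\item If $\ell<0$, then $|A'[0,i]|$ and $|B'[0,i]|$ are at least $1+|I\cap[0,i]|$ for all $i$.
\end{enumerate}
\end{Le}
\begin{proof}
(1) Polarize $\beta(y\,\gamma y,y)=0$ at $y_a,y_b,y_c$. Then project the element
\[y_b\gamma y_c+y_c\gamma y_b=(\gamma_b+\gamma_c)t^{b+c-L}+\cdots\]
of $K$ onto $K'$, and do the same for the other two terms.

(2) On the span of the $y_i$ with $\beta_i\ne0$, the matrix of $\beta$ is antitriangular and invertible. Let $j\in I$ with $\beta_j=0$. Then $y_j$ is already orthogonal to those $y_i$ with $i\ge n'+\ell-j$. We can make it orthogonal to the others by adding multiples of the $y_i$ with $\beta_i\neq0$ and $i>j$. The corrected vectors span the new summand.

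(3) For $y\in K'$ the functional $(\,\cdot\,,d_y\theta)$ vanishes on all elements of $K$ of order at least $n'-\ord y$. So $d_y\theta\in Q+t^{x+\ord y+1}R$. By \eqref{conormal} and \eqref{diff}, the lowest term of $d_yw$, multiplied by $t^x$, lies in $V_{B^\perp}$. The same is true for $w$.

So the lowest terms of all elements of $\C w+\{d_yw:y\in K'\}$ lie in $V_{A'}$. Modulo $t^{i+1}$ this space has dimension at least $1+|I\cap[0,i]|$, because $\rho/g$ maps it onto $K'$ and kills $w$. For $B'$ use $v$ in place of $w$.
\end{proof}

We now solve the equations \eqref{cubic}.

\begin{Le}\label{arc}
Let $\pi$ be a function on $\Z/d\Z$ with $\pi_i=-\pi_{a+b-i}$. Suppose that $\pi_{i+s}=\pi_i$ whenever $i\ne a$ and $i+s\ne b$. Then $\pi$ has the period $s$.
\end{Le}
\begin{proof}
A cycle of $i\mapsto i+s$ which lacks only one edge is still connected. Otherwise one cycle falls into the two arcs $b,b+s,\ldots,a$ and $a+s,\ldots,b-s$. The map $i\mapsto a+b-i$ preserves each arc and $\pi$ is constant on it. So $\pi$ vanishes on both arcs.
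\end{proof}

\begin{Def}
Let $Y$ have type $(N,L)$. A number $d\le N/2$ is a \emph{modulus} of $Y$ if $N\equiv\delta\pmod d$ for some $\delta\in[0,L]$ and there is a nonzero sequence $\pi$ of period $d$ with
\[\pi_0=\cdots=\pi_L=0,\qquad\pi_i=-\pi_{\delta+L-i},\qquad Y_i=\pi_i\quad(0\le i<N,\ i\not\equiv\delta\bmod d).\]
\end{Def}

A modulus is larger than $L$. If $\delta<L$, then by symmetry $Y_i=\pi_i$ holds for all $0\le i<N$.

\begin{Le}\label{gcd}
If $d$ and $d'$ are moduli of $Y$, then so is $\gcd(d,d')$.
\end{Le}
\begin{proof}
Let $d<d'$, and let $\pi$ and $\delta$ belong to $d$. For $0\le i<d$ we have $\pi_i=Y_i=Y_{i+d'}=\pi_{i+d'}$, unless $i=L$ or $i+d'\equiv\delta\pmod d$. Apply Lemma~\ref{arc}.
\end{proof}

\begin{Le}\label{euclid}
Let $X$ and $Y$ be nonzero sequences of types $(N,p)$ and $(N,q)$ with $p,q\ge0$. Suppose that
\[X_a(Y_b+Y_c)+X_b(Y_a+Y_c)+X_c(Y_a+Y_b)=0\]
for all $0\le a,b,c<N$ with $a+b+c=N+p+q$. Suppose also that the first nonzero entry of $Y$ comes no later than that of $X$. Call $j$ a \emph{row} if $X_{j+p}\ne0$, and let $d$ be the greatest common divisor of the rows.

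Then $d\ge2$, $N\equiv p\pmod d$ and $N\ge3d$. If $p\le q=L$, then $d$ is a modulus of $Y$.
\end{Le}
\begin{proof}
Put $x_j=X_{j+p}$, $y_j=Y_{j+q}$ and $\Delta=p-q$. Let $m$ be the first row, so that $m+\Delta>0$. The last row is $N-p-m>m$. Hence $N\equiv p\pmod d$ and $N\ge3d$. The equation with $c=N-j$ reads
\begin{equation}\label{E}
x_j(Y_a+Y_b)+y_j(X_a+X_b)=X_aY_b+Y_aX_b\qquad(a+b=j+p+q).
\end{equation}

\textit{Step 1: If $\Delta\le0$, then $x_jy_j=0$ and $X_iY_i=0$ for all $i,j$.} For a row $j$, the choices $a=q$ and $a=p$ in \eqref{E} give
\[y_{j+\Delta}=-y_j,\qquad y_j(x_j+x_{j-\Delta})=0.\]
For $\Delta=0$ we are done. For $\Delta<0$, a row $j$ with $y_j\ne0$ would give the larger row $j-\Delta$ with $y_{j-\Delta}\ne0$, and so on without end. So $y_j=y_{j+\Delta}=0$ for every row $j$.

\textit{Step 2: Three rules.} Let $j$ be a row and $a<m+p$. Then \eqref{E} gives $Y_a+Y_b=0$ if $X_b=0$. By Step 1 it gives the same if $\Delta\le0$ and $a\le q$. For $j=m$ we obtain
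\begin{equation}\label{r1}
y_i=-y_{m+\Delta-i}\qquad\text{for }0<i\le\max(m,m+\Delta-1).
\end{equation}
For any row $j$ we then obtain
\begin{equation}\label{r2}
y_i=y_{i-j+m}\qquad\text{for }j-m<i\le j,\text{ unless $i-\Delta$ is a row less than $j$.}
\end{equation}
If $i>0$ is not a row and $i\ge m-q$, then \eqref{E} for $j=i$ and $a=m+p$ gives
\begin{equation}\label{r3}
y_i=y_{i-m},\qquad\text{unless $i-m-\Delta$ is a row.}
\end{equation}
The entries $y_1,\ldots,y_{m+\Delta-1}$ are not all zero. Otherwise $y_m=0$ (by Step 1 if $\Delta\le0$), and \eqref{E} for $j=m$ and $a=q$ would give $y_{m+\Delta}=0$. This contradicts the assumption on the first entry of $Y$.

\textit{Step 3: Periodicity.} Let $\bar y$ be the sequence of period $m$ which agrees with $y$ on $[1,m]$. We show by induction that every row is a period of $\bar y$.

Let $g$ be the greatest common divisor of the rows less than $j$, and suppose that $\bar y$ has the period $g$. Induction on $i$, with \eqref{r3} for non-rows and \eqref{r2} for rows, gives
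\begin{equation}\label{r4}
y_i=\bar y_i\qquad\text{if }0<i<j\text{ and either }i\not\equiv\Delta\pmod g\text{ or }i<m+\Delta.
\end{equation}
Let $j$ be a row. By \eqref{r2} we have $\bar y_i=\bar y_{i-j}$ for those $i\in(j-m,j)$ which are covered by \eqref{r4}.

If $j\le m+\Delta$, these $i$ represent all classes modulo $g$ except perhaps that of $j$. So each cycle of $i\mapsto i+j$ lacks at most one edge, and $j$ is a period.

If $j>m+\Delta$, the class of $\Delta$ may be missing as well. But now \eqref{r1} and \eqref{r4} give $\bar y_i=-\bar y_{\Delta-i}$ for all $i$. So $j$ is a period by Lemma~\ref{arc}.

Thus $\bar y$ has the period $d$, and \eqref{r4} holds with $g=d$ for all $i<N-q$. The entries $y_1,\ldots,y_{m+\Delta-1}$ form a nonzero antisymmetric segment of $\bar y$. So $\bar y$ is not constant, and $d\ge2$.

\textit{Step 4: The case $p\le q=L$.} By Step 1 and \eqref{r3} we have $y_i=0$ for $m-L\le i\le m$. Hence $\pi_i=\bar y_{i-L}$ has the required properties, with $\delta=p$.
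\end{proof}

\subsection{Proofs}
Until Theorem~\ref{main} we assume that $D$ is primitive, that $[D]=[D']$, and that $D'\ne D,D^\circ$.

We proceed in three stages. First we attach a modulus $M$ to $D$. Then we show that the transform \eqref{transform} can be repeated, and that all gaps it creates lie in one class modulo $M$. Finally we read off a frame from the pair at which the process stops.

\begin{Le}\label{start}
The sequence $(\tau_j)$ has a modulus. Let $M$ be the least one, with $\delta$ and $\pi$ belonging to it. Then $n\ge3M$. After rotating $D'$ if necessary, we have $\gamma_j=\pi_j$ for all $j\in[0,n-1]$ with $j\not\equiv\delta\pmod M$. If $\delta<L$, this holds for all $j\in[0,n-1]$.
\end{Le}
\begin{proof}
Take the pair $(W,W'^\perp)$ and $n'=n$. By \eqref{conormal}, the elements $\theta w$ and $\theta v$ are the normalized elements of $\ker\rho$ in $V_{W'}$ and $V_{W^\perp}$. So rotating $D'$ exchanges $\theta$ and $r$, and
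\[\tau y=\gamma y+d_y\log\theta.\]
As $(\tau_j)\neq0$, we may assume that $(\gamma_j)\ne0$. The depth $\ell$ of $K$ is nonnegative, since otherwise Lemma~\ref{summand}(3) gives $W=W'$. The equations \eqref{cubic} hold for all indices in $[0,n-1]$.

\textit{Case 1: $\ell=L$.} Then $(\tau_j-\gamma_j)$ is a nonzero multiple of $(\beta_j)$. Rotating $D'$ if necessary, we may assume that $(\gamma_j)$ begins no later than $(\beta_j)$.

\textit{Case 2: $\ell<L$.} Then $\gamma_j=\tau_j$. If $(\beta_j)$ began no later than $(\gamma_j)$, then Lemma~\ref{euclid} with $X=(\gamma_j)$ and \eqref{asym} would contradict primitivity.

In both cases Lemma~\ref{euclid} applies with $X=(\beta_j)$ and $Y=(\gamma_j)$. It gives a modulus $d\le n/3$ of $(\gamma_j)$ such that $(\beta_j)$ is supported on the class $\ell\equiv n\pmod d$. So $d$ is a modulus of $(\tau_j)$. By Lemma~\ref{gcd} we have $M\mid d$, and hence $\delta=\ell$. The claims follow.
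\end{proof}

We call an integer \emph{special} if it is congruent to $\delta$, and hence to $n$, modulo $M$. Note that $\delta\le L<M$.

\begin{Le}\label{rigid}
Suppose that $\pi_a+\pi_b=0$ for all nonspecial classes $a,b$ with $a+b\equiv e+L\pmod M$. Then $e$ is special.
\end{Le}
\begin{proof}
Put $s=e-\delta$. Then $\pi_{i+s}=-\pi_{\delta+L-i}=\pi_i$ unless $i\equiv L$ or $i+s\equiv\delta$. By Lemma~\ref{arc} the number $\gcd(M,s)$ is a modulus of $(\tau_j)$. So it equals $M$.
\end{proof}

We call a matched pair \emph{good} if all its gaps are special and at least $M$.

\begin{Le}\label{special}
Let $(A,B)$ be good and let $n'\ge2M$ be a gap. Let $K'$ be a summand of depth $\ell\ge0$ whose orders include $\delta$ and all nonspecial numbers in $[0,n]$. Then every $i$ with $\beta_i\ne0$ is special and at least $M$.
\end{Le}
\begin{proof}
The equations \eqref{cubic} are available, with $\pi$ in place of $\gamma$, whenever each of $a,b,c$ is nonspecial or equal to $\delta$. The restriction of $\pi$ to $(L,n')$ has type $(n',L)$. Let $k+L$ be its first nonzero index.

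\textit{Step 1: $\beta_i=0$ for $i\le k+L$.} Suppose not. We follow Steps 1--3 in the proof of Lemma~\ref{euclid}, with $X=\pi$, $Y=(\beta_i)$, $m=k$ and $\Delta=L-\ell\ge0$, for the rows up to $M+k$.

The rows of $\pi$ repeat with period $M$. Every asymmetry of $D$ is such a row or a multiple of $M$. So by primitivity the rows up to $M+k$ have greatest common divisor $1$. This gives a contradiction, provided that the equations used are available.

Since $\pi$ vanishes on $[M,M+L]$, the rows less than $M+k$ are less than $M-L$. For them, and for \eqref{r1}, we use \eqref{E} only with $j,a,b<M$. These rows are symmetric under $j\mapsto M+\delta-L-j$, so their greatest common divisor $g$ divides $M+\delta-L$.

For the row $M+k$ we need \eqref{r2} and \eqref{r4} only for $M<i<M+k$ with $i\not\equiv\Delta\pmod g$. This involves \eqref{E} only with $j\ne M$, $j<2M$, $a<M$ and $b<2M$. The one unavailable value $b=M+\delta$ does not occur, because $M+\delta-\ell\equiv\Delta\pmod g$.

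\textit{Step 2: If $i$ and $n'+\ell-i$ are both nonspecial, then $\beta_i=0$.} Let $X$ consist of these entries of $(\beta_i)$, with zeros elsewhere, and suppose that $X\neq0$.

If $n'+\ell-a$ is special, then $\beta_a$ has the coefficient $\pi_b+\pi_c=0$ in \eqref{cubic}. Also $\beta_\delta=0$ by Step 1. So $X$ and $\pi$ satisfy all equations which have no special index other than $\delta$. These suffice for Step 1 of Lemma~\ref{euclid}, which uses only $\ell$, $L$ and indices in the two supports. Hence $X_i\pi_i=0$ for all $i$.

Now consider an equation with a special index $a$. It reads $X_b\pi_c+X_c\pi_b=0$. Suppose that $X_b\pi_c\ne0$, and put $c'=c+a-\delta$. Then $\pi_{c'}=\pi_c$. We have $c'<n'+L-\delta$, and $\pi$ vanishes on $[n',n'+L-\delta]$, so $c'<n'$. The equation for $(\delta,b,c')$ gives $X_b\pi_{c'}=-X_{c'}\pi_b=0$, a contradiction. So both products vanish and all equations hold.

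Lemma~\ref{euclid} now gives a modulus $d$ of the restriction of $\pi$ such that $X$ is supported on the class of $n'$ modulo $d$. By Lemma~\ref{gcd} the number $\gcd(d,M)$ is a modulus of this restriction, and therefore of $(\tau_j)$. So $M\mid d$, and $X$ is supported on special indices. This contradicts the definition of $X$.

\textit{Step 3: If $a$ is special and $\beta_a\ne0$, then $e=n'+\ell-a$ is special.} Suppose not. We have $e\ge M$, because $a\le n'-M$. Take nonspecial $b,c$ with $b+c=e+L$ and $L\le b<L+M$.

If $\beta_b\ne0$, then $b\equiv e$ by Step 2, so $c\equiv L$. Then $\delta<L$ and $\gamma_a=\gamma_c=0$. The same holds with $b$ and $c$ exchanged. So \eqref{cubic} reduces to $\pi_b+\pi_c=0$, which contradicts Lemma~\ref{rigid}.

By Steps 2 and 3 all nonzero entries have special indices, and by Step 1 these exceed $\delta$.
\end{proof}

\begin{Sa}\label{step}
Let $(A,B)$ be good, let $n'\ge2M$ be a gap, and put $x=n-n'$. Then the pair $(A',B')$ of \eqref{transform} is good. If $n'=2M+\delta$, then $A'=A$.
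\end{Sa}
\begin{proof}
Start with $K$ and apply Lemmas~\ref{special} and~\ref{summand}(2) repeatedly. We reach a summand of negative depth whose missing orders are all special and at least $M$. By Lemma~\ref{summand}(3), the sets $A'$ and $B'$ are subcodes with no gap below $M$ and at most one gap below $2M$.

If $n'=2M+\delta$, a leading sequence could be nonzero only at $M+\delta$, which antisymmetry forbids. So $K$ itself has negative depth, and Lemma~\ref{summand}(3) gives $A'=A$.

Take a general $w=(f,g)\in V_{A'}$ with $f_0=1$, and put $H=g/f$. Since $M>L$, the point $H$ is regular for $A$ and $B$. It lies in $Z(A)=Z(B)$, and $t^xw\in V_{B^\perp}$. By \eqref{conormal} we get $t^xv\in V_{A^\perp}$, which means $v\in V_{B'}$. So $Z(A')\subseteq Z(B')$. By symmetry the pair $(A',B')$ is matched.

Suppose that $e$ is the least nonspecial gap of $A'$. We verify the assumption of Lemma~\ref{rigid}. Take nonspecial $a,b$ with $a+b=e+L$ and $0\le a<M$. If $b\le n$ is not a gap, use \eqref{refl}.

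Otherwise $b\ge e$ and $a\le L$. Then $b-M<e$ is not a gap, so \eqref{refl} applies to $a+M$ and $b-M$ unless $a+M$ is a gap. In that case $a+M=e$, because there is at most one gap below $2M$. Then $b=M+L$ is a gap below $2M$, so $b=e$ and $a=L$. Hence $\pi_a=\pi_b=0$.

So $e$ is special by Lemma~\ref{rigid}, a contradiction.
\end{proof}

We now run the following process, starting from the good pair $(W,W'^\perp)$. Take the least gap $n'\ge2M$ with $A+(n-n')\not\subseteq B^\perp$, and replace $(A,B)$ by $(A',B')$. We call $x=n-n'$ the \emph{shift} of this step. The step deletes from $A$ the coordinates $\kappa$ for which $\kappa+x$ exists and is not in $B^\perp$. It adds these $\kappa+x$ to $B^\perp$.

The first step has shift $0$ and gives $A=W\cap W'$ and $B^\perp=W\cup W'$. The sets $A$ and $B$ shrink, so the process ends with a good pair $(A_*,B_*)$. Put $U_*=B_*^\perp$ and $p=n-\delta$. Then
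\begin{equation}\label{stable}
A_*+x\subseteq U_*\qquad\text{for every opening }x\ne p-M\text{ of }U_*.
\end{equation}
Let $d$ be the greatest common divisor of the numbers $j$ for which $j+\delta$ is a gap of $A_*$. It is a multiple of $M$, and it divides $p$ and all openings.

Let $m$ be the first position at which $W$ and $W'$ begin pieces that differ as sets of coordinates. Say that these are $[m,b]$ and $[m,b']$ with $b\le b'$; the other case is symmetric. Then $W'[m,b]\not\subseteq W$. So $W\cup W'$ has height at least $2$ on $[m,n-1]$, and $m$ is an opening. Also $W\cap W'$ has height at most $0$ at $b'$, so its first gap lies in $[m,m+L]$. Since all gaps are special, we conclude that
\begin{equation}\label{first}
m\text{ is an opening},\qquad m+\delta\text{ is the first gap of }W\cap W',\qquad d\mid m,\qquad 2m\le p.
\end{equation}
In particular $m\ne p-M$, because $p\ge3M$.

\begin{Le}\label{pair}
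Suppose that a step with shift $x$ deletes the coordinate $\kappa$. Then there is a multiple $j$ of $M$ such that $\kappa$ has its position in $[j,j+\delta]$, and the step creates the gap $j+\delta$ and the opening $x+j$. Different deleted coordinates have different $j$, and every new gap arises in this way.
\end{Le}
\begin{proof}
Let $[a,b]$ be the piece of $A$ containing $\kappa$, and let $[a',b']$ be the piece of $B^\perp$ containing the position of $\kappa+x$. Spans are less than $M$. By Lemma~\ref{count}, $\kappa$ is the only deleted coordinate in $[a,b]$. This piece contains one new gap $e$, at or after $\kappa$. Dually $[a',b']$ contains one new opening $x'$, at or before $\kappa+x$.

Suppose that $a+x>a'$ and $b+x>b'$. Then $A[a,b'-x]$ has positive surplus, and all its coordinates except $\kappa$ are shifted into $B^\perp$. So $B^\perp[a+x,b']$ has nonnegative surplus. This is impossible for a proper final segment of a piece.

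Hence $0\le e+x-x'\le L$. This number is special, so it equals $\delta$. Put $j=e-\delta$. The last sentence of the lemma follows from Lemma~\ref{count}.
\end{proof}

\begin{Le}\label{periods}
Let $G$ be a sequence indexed by $[0,s]$ with $s\ge p$. If every opening $x\ne p-M$ of $U_*$ is a period of $G$, then $d$ is a period of $G$.
\end{Le}
\begin{proof}
We follow the process. Let $g$ be the greatest common divisor of the $j$ for which $j+\delta$ is currently a gap. We show that the first $p$ terms of $G$ have the period $g$. At the start $g=p$.

Consider a step with shift $x$. Then $g\mid x$ and $x\le p-g$. Let $j+\delta$ be the least gap after the step.

Suppose first that $j<g$. Then this gap is new, so $x+j$ is an opening. If $x+j=p-M$, then $M+\delta$ is a gap, so $j=M$ and $n-x=2M+\delta$. By Theorem~\ref{step} there is no such step. So $x+j$ is a period of $G$, and the first $g$ terms have the period $j$. If $j=M$, then $j$ divides $g$. If $j>M$, the opening $p-j$ shows that the first $g$ terms also have the period $g-j$. By Theorem~\ref{FW} we may in both cases replace $g$ by $\gcd(g,j)$.

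Now $g\le j'$ for every gap $j'+\delta$. If $j'=M$, then $g=M$. Otherwise the period $p-j'$ relates at least $g$ consecutive terms to their shifts, so $\gcd(g,j')$ is a period. This completes the induction.

The period $m$ extends the result from the first $p$ terms to all of $G$.
\end{proof}

The opening $p-M$ is excluded in \eqref{stable}. The next lemma recovers the part of that inclusion which we need.

\begin{Le}\label{sync}
For every opening $x$ of $U_*$ we have
\[A_*[0,L]+x\subseteq U_*\qquad\text{and}\qquad B_*[0,L]+x\subseteq A_*^\perp.\]
\end{Le}
\begin{proof}
By \eqref{stable} we may assume that $x=p-M$. Then $d=M$. We work at a general point of $Z(A_*)$. The space $Q$ is spanned by the monomials $t^{x'}$ for the other openings $x'$ and by one element $\theta=t^{p-M}+\cdots$. By \eqref{conormal} it suffices to show that $\theta\equiv t^{p-M}\pmod{t^{p-M+L+1}}$. Suppose instead that
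\[\theta=t^{p-M}(1+\lambda t^i+\cdots),\qquad\lambda\ne0,\quad1\le i\le L.\]
Put $e=M+\delta-i$, $s=n+L-i$ and $y_a=t^a/\omega$.

Since $B_*\subseteq W^\perp$, the map $\gamma$ is a restriction of $\tau$. The map $\tau$ is defined on the orthogonal space of $1$, and $(y,\tau y)=0$ there. (This is Lemma~\ref{ident} for $(W,W^\perp)$, extended to all regular points by continuity.) Put
\[\Lambda_\eta(y,y')=(\eta,\,y\,\tau y'+y'\tau y).\]
This vanishes for $\eta\in Q$ and $y,y'\in K$.

For nonspecial $a\ge0$ there is an element $\hat y_a=y_a-\lambda_ay_{M+\delta}$ of $K$, and $\lambda_a=0$ for $a>e$. Let $a,b$ be nonspecial, and let $x'$ be a multiple of $M$ with $a+b+x'=s$. We claim that
\[\Lambda_{t^{x'}}(\hat y_a,\hat y_b)=\Lambda_{t^{x'}}(y_a,y_b).\]
By orders, the correction of $y_a$ can contribute only for $a=e$. It then contributes a multiple of $\tau_{M+\delta}+\tau_b$, where $b\equiv L$. As $b$ is nonspecial, we have $\delta<L$, and both terms vanish. The same applies to $y_b$, and the product of both corrections has too high an order. This proves the claim.

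For $0\le a\le s$ put $G(a)=(y_a,\tau y_{s-a})$ if $a$ and $s-a$ are nonspecial, and $G(a)=0$ otherwise. Then
\[\Lambda_{t^{x'}}(\hat y_a,\hat y_b)=G(a+x')-G(a).\]
So all openings other than $p-M$ are periods of $G$. By Lemma~\ref{periods} the sequence $G$ has the period $M$.

Hence $\Lambda_{t^{p-M}}(\hat y_a,\hat y_b)=0$ for all nonspecial $a,b\ge0$ with $a+b=e+L$. Subtracting this from $\Lambda_\theta(\hat y_a,\hat y_b)=0$ gives $\lambda(\pi_a+\pi_b)=0$. Since $e+L\ge M$, Lemma~\ref{rigid} shows that $e$ is special. This contradicts $0<i<M$.
\end{proof}

\begin{Le}\label{two}
There are two coordinates $\kappa_1,\kappa_2$ with positions in $[0,\delta]$ such that $U_*\setminus A_*$ is contained in $S=\{\kappa_1,\kappa_2\}+d\Z$. The set $W[p,n]$ has $\delta$ elements, and it is the shift by $p$ of $W[0,\delta]\setminus\{\kappa_1,\kappa_2\}$.
\end{Le}
\begin{proof}
Put $F=A_*[0,\delta]$, and define $F_-$ by $F_-+p=U_*[p,n]$. Since $A_*$ and $B_*$ have no gap $\le L$, we have $|F|\ge\delta+2$ and $|F_-|\le\delta$. Lemma~\ref{sync} gives
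\begin{equation}\label{ends}
F+x\subseteq U_*\ \text{ for each opening }x,\qquad A_*[j,j+\delta]\subseteq F_-+j\ \text{ for each gap }j+\delta.
\end{equation}

Take $\kappa$, $j$, $x'=x+j$ and the piece $[a',b']$ as in the proof of Lemma~\ref{pair}. The set $A_*[0,b'-x']$ has positive surplus, while $B^\perp[x',b']$ does not. By Lemma~\ref{sync} some coordinate of $A_*+x'$ in this piece lies in $U_*\setminus B^\perp$. By Lemma~\ref{count} the only coordinate of $U_*\setminus B^\perp$ in this piece is $\kappa+x$. So $\kappa\in F+j$.

The same argument for the dual coordinates, with $A$ and $B$ exchanged, shows that the dual of $\kappa$ lies in $B_*+(p-j)$. This means $\kappa\notin F_-+j$.

So all deleted and all added coordinates lie in $(F\setminus F_-)+d\Z$. This includes $W\setminus W'$. It also includes $W'\setminus W$, since the counting arguments here and in Lemma~\ref{pair} apply equally to the passage from $(W',W^\perp)$ to the same second pair. Together these coordinates make up $U_*\setminus A_*$.

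By \eqref{first} the set $(W\cap W')[m,m+\delta]$ has $\delta$ elements. By Lemma~\ref{pair} the set $(W\cup W')[m,m+\delta]$ has at most two more, and later steps change neither set. By \eqref{ends} these two sets are therefore $F_-+m$ and $F+m$. So $F_-\subseteq F$, and the difference has two elements.

Finally, nothing is deleted in $[0,\delta]$ or added in $[p,n]$, because $\delta$ is never a gap. So $F=W[0,\delta]$ and $F_-+p=W[p,n]$.
\end{proof}

Put $P=W\setminus S$. By Lemma~\ref{two} the sets $W'$, $A$ and $B^\perp$ all agree with $P$ outside $S$, at every stage of the process.

\begin{Sa}\label{periodic}
The set $P$ has the period $d$.
\end{Sa}
\begin{proof}
By \eqref{stable} we have $P+x\subseteq P$ for all openings $x\ne p-M$. By Lemma~\ref{two} we have $P[0,\delta]+p=P[p,n]$. We repeat the induction of Lemma~\ref{periods} on the whole of $[0,n]$. We only have to show that the inclusions used there are equalities.

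For a set of period $g$, an inclusion on $g$ consecutive positions is an equality by counting. So it remains to treat a step with shift $x$ after which the least gap $j+\delta$ has $j<g$. Let $(A,B)$ be the pair after this step. We first show that
\begin{equation}\label{balance}
|P[n-j+1,n]|\le|P[0,j-1]|.
\end{equation}

\textit{Case 1: $j=M$.} The heights of $W$ are positive. So $|P[0,M-1]|\ge M-1$ and $|P[n-M+1,n]|\le M-1$.

\textit{Case 2: $j>M$.} Since $j+\delta$ is the first gap of both $A$ and $B$, the sets $A[0,j+\delta]+(p-j)$ and $B^\perp[p-j,n]$ have the same size. If they differ, the next step has the shift $p-j$.

Suppose that this step deletes $\kappa_1+j'$. By \eqref{ends} we have $\kappa_2+j'\notin A_*$ and $\kappa_2+j'+p-j\in U_*$. By Lemma~\ref{pair}, neither this step nor a later one deletes the first of these coordinates or adds the second. So $\kappa_2+j'+p-j$ lies in $B^\perp$ but not in $A+(p-j)$. The same holds with $\kappa_1$ and $\kappa_2$ exchanged.

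As the sizes are equal, this accounts for all differences between the two sets, and they all lie in $S$. So
\[P[0,j+\delta]+(p-j)=P[p-j,n].\]
This is the equality needed for the opening $p-j$. It also gives $|P[j,j+\delta]|=|P[p,n]|=|P[0,\delta]|$, and hence \eqref{balance}.

In both cases the opening $x+j$ and the period $g$ give
\[P[0,g-j+\delta]+j\subseteq P[j,g+\delta].\]
The size of the right side minus the size of the left side is $|P[n-j+1,n]|-|P[0,j-1]|$. By \eqref{balance} the inclusion is an equality.
\end{proof}

We now drop the standing assumptions on $D'$ and obtain our main result.

\begin{Sa}\label{main}
Let $D$ be a primitive skew diagram. Then there are a frame $\varphi$ and a ribbon $\alpha$ with $D=\varphi(\alpha)$ such that a skew diagram $D'$ satisfies $[D']=[D]$ if and only if, up to translation or rotation,
\[D'=\varphi(\alpha')\qquad\text{for a ribbon $\alpha'$ with }[\alpha']=[\alpha].\]
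These ribbons are listed in Theorem~\ref{ribbon}. The number of skew diagrams with the character $[D]$, counted up to translation, is a power of $2$.
\end{Sa}
\begin{proof}
If only $D$ and $D^\circ$ have the character $[D]$, take $d=n$, $\delta=0$ and a single box for $\alpha$.

Otherwise each further diagram $D'$ gives, after a possible rotation, a number $d\le p/2$ as in Theorem~\ref{periodic}. The numbers $M$ and $\delta$ depend only on $D$. By Lemma~\ref{two} so do $\kappa_1$ and $\kappa_2$.

Let $d_0$ be the greatest common divisor of all these $d$. Then $d_0\ge M>L$. Put $S=\{\kappa_1,\kappa_2\}+d_0\Z$ and $P=W\setminus S$. By Theorem~\ref{FW} the set $P$ has the period $d_0$. All the codes $W'$ agree with $P$ outside $S$. The heights of $W$ give $|P[0,d_0-1]|\ge d_0-1$ and $|P[n-d_0+1,n]|\le d_0-1$, so $P$ has $d_0-1$ coordinates in each period. Also $|P[0,\delta]|=\delta$.

Each of the codes $W,W'$ contains both $\kappa_\epsilon$ and neither $\kappa_\epsilon+p$. Suppose that it contained both $\kappa_\epsilon+id_0$ for some $i$ with $0<id_0<p$. Then its height would be at least $2$ on $d_0$ consecutive positions, which is impossible since $d_0>L$. As the heights stay positive, it contains exactly one of the two for each such $i$.

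So $P,\kappa_1,\kappa_2$ form a frame $\varphi$, and $W=\varphi(\alpha)$ and $W'=\varphi(\alpha')$ for ribbons $\alpha$ and $\alpha'$. Lemma~\ref{comp} now gives the classification.

Let $\mathcal X$ be the set of all $\varphi(\alpha')$ with $[\alpha']=[\alpha]$. By Theorem~\ref{ribbon} its size is a power of $2$. Its rotation $\mathcal X^\circ$ consists of the diagrams with the character $[D]$ which belong to the dual frame. That frame has the periodic part $(P\cup S)^\perp$ and the same $d_0$. Given $d_0$, any diagram of a frame determines $P$ and $S$ through its first and last block. So $\mathcal X$ and $\mathcal X^\circ$ are equal or disjoint, and $|\mathcal X\cup\mathcal X^\circ|$ is a power of $2$.
\end{proof}

\begin{Bsp}
The diagram $D=(14,12,10,7,5,5,3,1)/(9,9,4,4,4)$ has $n=21$ and $L=2$. Its core has three equal components, which begin on the diagonals $2,9,16$. For $D^\circ$ they begin on $3,10,17$. So $D$ is primitive. It is composed of three copies of $(5,3,1)$, with $d_0=7$ and $\delta=0$. The diagrams with the character $[D]$ are exactly $D$, the diagram $(14,12,10,10,8,6,3,1)/(9,9,9,5,5)$, and their rotations.
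\end{Bsp}

\end{document}
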